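\documentclass[11pt]{amsart}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\HH}{\mathcal H}

\begin{document}

\title[Approximating $L^2$ Betti numbers of amenable covering spaces]
{Approximating $L^2$ Betti numbers of amenable covering spaces: A Stokes theorem approach.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dodziuk and Mathai which compares the
$L^2$ Betti numbers of an amenable Riemannian covering with the Betti numbers
of a regular exhaustion. All of their inequalities are obtained as equalities,
with an error term. The method is to cut a harmonic form off at the boundary of
a domain, keeping it closed, and to compute the error by Stokes' theorem.
It needs no heat kernels, boundary value problems or triangulations.
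\end{abstract}

\maketitle

\section*{Introduction}

L\"uck \cite{Lu} showed that the $L^2$ Betti numbers of a residually finite
covering are limits of normalized ordinary Betti numbers. Dodziuk and Mathai
\cite{DM1} took up the corresponding question for {\em amenable} coverings,
where large domains take the place of finite covers. Their main theorem rests
on heat kernel estimates which hold uniformly for a sequence of boundary value
problems. We derive it here from one integration by parts and a count of
dimensions.

Throughout, $M$ is a closed Riemannian manifold of dimension $n$, orientable or
not, and $\Gamma\to\widehat M\to M$ is a noncompact Galois covering with the
lifted metric. Consider connected, relatively compact open sets $D_k$ with
smooth boundary, such that $\overline D_k\subset D_{k+1}$ and
$\bigcup_k D_k=\widehat M$. Write $\partial_\delta D_k$ for the set of points at
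distance less than $\delta$ from $\partial D_k$. As in \cite{DM1}, the sequence
is a {\em regular exhaustion} if
\begin{itemize}
\item[(1)] $\vol(\partial_\delta D_k)/\vol(D_k)\to0$ for each $\delta>0$;
\item[(2)] one constant $\Lambda$ bounds the second fundamental forms of all
the $\partial D_k$;
\item[(3)] for some $\rho>0$ and all $k$, the inward normal exponential map
embeds $\partial D_k\times[0,\rho]$ in $\overline D_k$.
\end{itemize}
Such exhaustions exist when $\Gamma$ is amenable. Let $b^j(D_k)_B$ stand either
for the absolute Betti number $b^j(D_k)$ or for the relative one
$b^j(D_k,\partial D_k)$. Let $b^j_{(2)}(\widehat M,\Gamma)$ be the $L^2$ Betti
number, defined by means of harmonic forms. The main theorem of \cite{DM1} is
the following.

\begin{theorem}[Dodziuk and Mathai]\label{thm:A}
Let $\{D_k\}$ be a regular exhaustion of an amenable covering $\widehat M$.
The following hold for both the absolute and the relative Betti numbers.
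\begin{itemize}
\item[a)] For every $j\ge0$,
$$
\limsup_{k\to\infty}\frac{\vol(M)}{\vol(D_k)}\,b^j(D_k)_B
\le b^j_{(2)}(\widehat M,\Gamma),
$$
with equality if the right side vanishes.
\item[b)] For every $N\ge0$,
$$
\limsup_{k\to\infty}\sum_{j=0}^N(-1)^{N-j}\frac{\vol(M)}{\vol(D_k)}\,b^j(D_k)_B
\le\sum_{j=0}^N(-1)^{N-j}b^j_{(2)}(\widehat M,\Gamma),
$$
with equality if $N=n$.
\end{itemize}
\end{theorem}

Our argument proves more at no extra cost.

\begin{theorem}\label{thm:B}
If the domains $D_k$ satisfy $(2)$ and $(3)$, there are constants $C,\delta>0$
such that for all $j$ and $k$
$$
\Big|\,b^j(D_k)_B-\frac{\vol(D_k)}{\vol(M)}\,b^j_{(2)}(\widehat M,\Gamma)\Big|
\le C\vol(\partial_\delta D_k).
$$
Hence, for every regular exhaustion,
$$
\lim_{k\to\infty}\frac{\vol(M)}{\vol(D_k)}\,b^j(D_k)_B
=b^j_{(2)}(\widehat M,\Gamma).
$$
\end{theorem}

The limit formula is the conjecture of \cite{DM1}, and it contains
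Theorems 0.2 and 0.3 of that paper as well.

\medskip

\noindent{\bf Remarks.} Dodziuk and Mathai proved the simplicial form of their
conjecture in \cite{DM2}, using L\"uck's determinant estimate. Simpler proofs of
that result and of its variants were given by Eckmann \cite{Ec}, Elek \cite{El},
Lyons \cite{Ly}, and Lenz and Veseli\'c \cite{LV}. These are the shortest
arguments we know, but they concern discrete operators and finite subcomplexes.
To reach Theorem \ref{thm:A} from them, one must add the $L^2$ de Rham theorem
\cite{D} and the invariance of von Neumann dimension under isomorphism. One must
also compare the absolute and relative cohomology of each smooth domain $D_k$
with that of a subcomplex of a fixed triangulation.

The proof below dispenses with all three steps, by counting dimensions directly
in the space of harmonic forms. It also avoids the finite propagation speed,
boundary elliptic estimates and maximum principle used in \cite{DM1}. Apart from
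classical Hodge and de Rham theory, it needs only a crude eigenvalue count on
the closed manifold $\partial D_k$, which we prove. It does not give the results
of \cite{DM1} on the nonzero spectrum.

The idea of imposing a number of linear conditions proportional to the size of
the boundary, and then taking a trace, is due to Cheeger and Gromov \cite{CG}.
It also underlies \cite{Ec}, \cite{El}, \cite{Ly} and \cite{LV}. Cheeger and
Gromov use it to show that the $L^2$ cohomology of an amenable covering injects
into ordinary cohomology. As we recall it, they also indicate a version for
differential forms, based on Stokes' theorem and the spectrum of the boundary.
Our {\em lower} bound for Betti numbers should therefore be regarded as theirs.
What we have not seen elsewhere is that the same integration by parts gives the
{\em upper} bound, which is the one asserted in Theorem \ref{thm:A}~a).

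\medskip

Section 1 collects the classical facts that we use. Section 2 contains the main
estimate, which concerns a single domain in any complete manifold, and the
eigenvalue count. The two theorems are deduced in section 3.

\section{Harmonic forms and $L^2$ Betti numbers}

Let $Y$ be a complete Riemannian manifold of dimension $n$, and fix a degree
$j$. Forms and cohomology have real coefficients. Let $\HH$ be the Hilbert space
of $L^2$ harmonic $j$-forms on $Y$, and $P$ the orthogonal projection onto it.
Elements of $\HH$ are smooth, closed and coclosed, and there is the orthogonal
Kodaira decomposition
$$
\Omega^j_{(2)}(Y)=\HH\oplus\overline{d\,\Omega_c^{j-1}(Y)}
\oplus\overline{d^*\Omega_c^{j+1}(Y)},
$$
where $\Omega_c$ denotes smooth forms of compact support
(see \cite[\S\S32, 35]{dR} or \cite{Ca}). It has a well known consequence:
\begin{equation}\label{exact}
\text{if $\alpha\in\Omega^j_c(Y)$ is closed, then $\alpha-P\alpha$ is exact.}
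\end{equation}
Indeed, $\alpha$ is orthogonal to the third summand, so the smooth closed form
$\alpha-P\alpha$ lies in the second. It therefore pairs to zero with every
closed, compactly supported $(n-j)$-form with values in the orientation bundle.
By Poincar\'e duality it is exact.

By interior elliptic regularity, evaluation at a point $x$ is a bounded map on
$\HH$, locally uniformly in $x$. The square of its Hilbert--Schmidt norm is
\begin{equation}\label{density}
K(x)=\sum_i|\omega_i(x)|^2,
\end{equation}
where $\{\omega_i\}$ is {\em any} orthonormal basis of $\HH$. This locally
bounded function is the trace of the kernel of $P$ on the diagonal.

When $Y=\widehat M$, the function $K$ is $\Gamma$-invariant, and hence bounded.
The $L^2$ Betti number is by definition \cite{A}
\begin{equation}\label{def}
b^j_{(2)}(\widehat M,\Gamma)=\int_F K,
\end{equation}
where $F$ is a bounded measurable fundamental domain. We need no other property
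of the von Neumann trace.

\section{Cutting harmonic forms at the boundary}

In this section $D$ is a relatively compact domain in $Y$ with smooth boundary
$i:\Sigma\hookrightarrow Y$. Let $E$ be the span of the eigenforms, of all
degrees, of the Laplacian $\Delta_\Sigma$ of the closed manifold $\Sigma$ with
eigenvalue at most $1$. Put $m=\dim E$.

\begin{theorem}{\bf (Main estimate)}\label{main}
For both the absolute and the relative Betti numbers,
$$
\Big|\,b^j(D)_B-\int_DK\,\Big|\le 2m+\int_\Sigma K.
$$
\end{theorem}

For the proof we introduce
$$
\HH'=\{\omega\in\HH:\ i^*\omega\perp E\},
$$
a closed subspace of $\HH$ of codimension at most $m$. Its elements can be cut
off at $\Sigma$ in the following sense.

\begin{lemma}\label{cut}
For each $\omega\in\HH'$ there is a closed form $\alpha\in\Omega_c^j(D)$,
cohomologous to $\omega$ on $D$, such that
\begin{equation}\label{stokes}
\Big|\int_D|\omega|^2-\langle\alpha,\omega\rangle_{L^2}\Big|
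\le\int_\Sigma|\omega|^2.
\end{equation}
\end{lemma}

\begin{proof}
The form $\theta=i^*\omega$ is closed and involves only eigenvalues greater than
$1$. So $\eta=d^*\Delta_\Sigma^{-1}\theta$ satisfies $d\eta=\theta$ and, in
$L^2(\Sigma)$,
$$
\|\eta\|^2=\langle\theta,\Delta_\Sigma^{-1}\theta\rangle\le\|\theta\|^2
\le\int_\Sigma|\omega|^2.
$$
Let $\pi$ be the projection onto $\Sigma$ of a tubular neighborhood, however
thin. Integration along the normal geodesics gives $\omega-\pi^*\theta=d\zeta$
there, with $\zeta$ vanishing along $\Sigma$. Multiplying $\pi^*\eta+\zeta$ by a
cut-off function, we get a smooth form $\xi$ on $Y$ with $d\xi=\omega$ near
$\Sigma$ and $|\xi|=|\eta|$ along $\Sigma$.

Set $\alpha=\omega-d\xi$ on $D$. It is closed and has compact support in $D$.
Since $d^*\omega=0$, Stokes' theorem gives
$$
\int_D|\omega|^2-\langle\alpha,\omega\rangle_{L^2}
=\int_D\langle d\xi,\omega\rangle=\int_\Sigma\langle\xi,\iota_\nu\omega\rangle,
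$$
where $\nu$ is the outward unit normal. Now apply the Cauchy--Schwarz
inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $r$ be the rank of the natural map from
$H^j_c(D)=H^j(\overline D,\Sigma)$ to $H^j(D)$. By the Hodge theorem, each Betti
number of $\Sigma$ is at most $m$. The exact sequence of the pair
$(\overline D,\Sigma)$ thus gives
\begin{equation}\label{rank}
r\le b^j(D)_B\le r+m
\end{equation}
in both the absolute and the relative case. We use (\ref{stokes}) on two
subspaces of $\HH'$. On the first, $\langle\alpha,\omega\rangle$ will equal
$\|\omega\|^2$, and on the second it will vanish.

\smallskip
{\em Upper bound.} Let $W$ be the kernel of the restriction map $\HH\to H^j(D)$.
It is closed, since it is defined by the vanishing of periods. By (\ref{exact}),
restriction sends $P\alpha$ to the class of $\alpha$ for every closed
$\alpha\in\Omega^j_c(D)$. So the restriction map has rank at least $r$, and
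$$
\dim(W^\perp\cap\HH')\ge r-m.
$$
Take $\omega\in W^\perp\cap\HH'$, and $\alpha$ as in Lemma \ref{cut}. Then
$P\alpha$ and $\omega$ have the same class in $H^j(D)$, that is,
$P\alpha-\omega\in W$. Therefore
$\langle\alpha,\omega\rangle=\langle P\alpha,\omega\rangle=\|\omega\|^2$, and
(\ref{stokes}) yields
$$
\|\omega\|^2\le\int_D|\omega|^2+\int_\Sigma|\omega|^2.
$$
Summing over an orthonormal basis of $W^\perp\cap\HH'$ and using
(\ref{density}), we obtain
\begin{equation}\label{upper}
r-m\le\int_DK+\int_\Sigma K.
\end{equation}

\smallskip
{\em Lower bound.} Being coclosed, each $\omega\in\HH$ defines a linear
functional $[\alpha]\mapsto\langle\alpha,\omega\rangle$ on $H^j_c(D)$. Let $L$
consist of those $\omega\in\HH'$ for which this functional is zero. It is a
closed subspace of $\HH$, of codimension at most $r+2m$ by (\ref{rank}). For
$\omega\in L$, (\ref{stokes}) reads
$$
\int_D|\omega|^2\le\int_\Sigma|\omega|^2.
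$$
Extend an orthonormal basis of $L$ to one of $\HH$. Each added vector contributes
at most $1$ to $\int_DK$, so
\begin{equation}\label{lower}
\int_DK\le r+2m+\int_\Sigma K.
\end{equation}
The theorem follows from (\ref{rank}), (\ref{upper}) and (\ref{lower}).
\end{proof}

It remains to bound $m$ and $\vol(\Sigma)$. The bounds are standard, and they are
the only place where conditions (2) and (3) enter.

\begin{lemma}\label{count}
Let $Y=\widehat M$, and let $D$ satisfy $(2)$ and $(3)$. Then
$$
\vol(\Sigma)\le C\vol(\partial_\rho D)\qquad\text{and}\qquad m\le C\vol(\Sigma),
$$
where $C$ depends only on $M$, $\Lambda$ and $\rho$.
\end{lemma}

\begin{proof}
All constants below depend only on $M$, $\Lambda$ and $\rho$. The differential of
the normal exponential map is given by Jacobi fields, whose initial data are
bounded by (2). Its Jacobian is therefore at least $1/2$ on
$\Sigma\times[0,\rho_0]$, for a constant $\rho_0\in(0,\rho)$. The map is injective
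by (3), so $\rho_0\vol(\Sigma)\le2\vol(\partial_\rho D)$.

The second inequality is trivial if $n=1$, so let $n\ge2$. The curvature of
$\Sigma$ is bounded, by the Gauss equation. The Weitzenb\"ock formula on $\Sigma$
then gives
\begin{equation}\label{bochner}
\|\nabla\theta\|^2\le\langle\Delta_\Sigma\theta,\theta\rangle+C_1\|\theta\|^2
\le(1+C_1)\|\theta\|^2\qquad(\theta\in E).
\end{equation}

In normal coordinates of $\widehat M$ at $x\in\Sigma$, the hypersurface is locally
the graph of a function $f$ on $T_x\Sigma$ with $f(0)=0$ and $df(0)=0$. By (2) and
the compactness of $M$, the Hessian of $f$ is uniformly bounded within a fixed
distance of $x$, as long as $|df|\le1$. So the graph continues over a ball
$B(a)\subset T_x\Sigma$ of constant radius $a$. Decreasing $a$, we get charts
$\psi_x:B(a)\to\Sigma$ which distort lengths by a factor of at most $2$ and have
uniformly bounded Christoffel symbols. In particular, intrinsic balls in $\Sigma$
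of radius $s\le a/2$ have volume comparable to $s^{n-1}$.

For $\varepsilon<a/10$, choose a maximal $\varepsilon$-separated set
$x_1,\dots,x_q$ for the intrinsic distance of $\Sigma$. The sets
$U_l=\psi_{x_l}(B(2\varepsilon))$ cover $\Sigma$. Comparing volumes of balls, we
see that $q\le C_2\varepsilon^{1-n}\vol(\Sigma)$, and that the multiplicity of the
cover is bounded independently of $\varepsilon$.

Suppose that, for each $l$, all $2^{n-1}$ coefficients of $\theta\in E$ in the
chart $\psi_{x_l}$ have mean zero on $B(2\varepsilon)$. The Poincar\'e inequality
for a Euclidean ball gives
$$
\int_{U_l}|\theta|^2\le C_3\varepsilon^2\int_{U_l}
\big(|\nabla\theta|^2+|\theta|^2\big).
$$
Summing over $l$ and using (\ref{bochner}), we get
$\|\theta\|^2\le C_4\varepsilon^2\|\theta\|^2$. Fix $\varepsilon$ with
$C_4\varepsilon^2<1$. Then these $2^{n-1}q$ linear conditions force $\theta=0$, so
$m\le2^{n-1}q\le C\vol(\Sigma)$.
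\end{proof}

\section{Proofs of the main theorems}

We now take $Y=\widehat M$ and $D=D_k$.

\begin{proof}[Proof of Theorem \ref{thm:B}]
Fix $\delta>\max(\rho,\operatorname{diam}F)$. Since $K$ is bounded,
Theorem \ref{main} and Lemma \ref{count} give
$$
\Big|\,b^j(D_k)_B-\int_{D_k}K\,\Big|\le C\vol(\partial_\delta D_k),
$$
with $C$ independent of $k$. By (\ref{def}), the bounded function
$h=K-b^j_{(2)}(\widehat M,\Gamma)/\vol(M)$ has integral zero over every translate
of $F$. A translate which meets $D_k$ without being contained in it lies in
$\partial_\delta D_k$. Hence
$$
\Big|\int_{D_k}K-\frac{\vol(D_k)}{\vol(M)}\,b^j_{(2)}(\widehat M,\Gamma)\Big|
=\Big|\int_{D_k}h\,\Big|\le\sup|h|\cdot\vol(\partial_\delta D_k).
$$
Adding the two inequalities proves the estimate. The limit formula follows on
dividing by $\vol(D_k)$ and using condition (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
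By Theorem \ref{thm:B}, each normalized Betti number, absolute or relative,
converges to the $L^2$ Betti number of the same degree. So a) and b) hold with
equality, for every $j$ and every $N$.
\end{proof}

\end{document}
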